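\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{open}[theorem]{Problem}

\newcommand{\F}{\mathbb{F}}
\newcommand{\fq}{\mathbb{F}_q}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\GL}{\mathrm{GL}}

\title{On the number of disjoint maximum scattered linear sets and long MSRD codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the largest number of pairwise disjoint maximum scattered $\fq$-linear sets in $\PG(k-1,q^m)$, where $mk$ is even. Santonastaso and Sheekey proved that it is at least $q-1$, while counting points shows that it is at most $\lfloor (q-1)(q^{mk/2}+1)/(q^m-1)\rfloor$. We prove that, for all $q$, $m$ and $k$, the upper bound is attained up to a factor $1-2q^{-m(k-1)/4}$. It is attained exactly if $k$ is even, if $k=3$, and more generally if $k$ is odd and $k<2p$ for every prime $p$ dividing $m/2$. The main tool is a family of spreads defined by pairs of skew polynomials. As a consequence we obtain MSRD codes with an optimal or asymptotically optimal number of blocks.
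\end{abstract}

\maketitle

\section{Introduction}

Asking how long an optimal code can be often leads to a packing problem in a finite projective space. In the Hamming metric this is the problem of the largest arcs. In the sum-rank metric, maximum sum-rank distance (MSRD) codes are described by the $h$-designs of \cite{SZ}, as was shown in \cite{SS}. For $h=1$ the objects to be packed are maximum scattered linear sets, that is, scattered $\fq$-linear sets of rank $mk/2$ in $\PG(k-1,q^m)$. That one such set exists whenever $mk$ is even is the combined result of \cite{BL,BGMP,CMPZ}.

Let $T_q(k,m)$ be the largest number of pairwise disjoint maximum scattered $\fq$-linear sets in $\PG(k-1,q^m)$. It is known that
\[
q-1\ \le\ T_q(k,m)\ \le\ B_q(k,m):=\left\lfloor (q-1)\frac{q^{mk/2}+1}{q^m-1}\right\rfloor .
\]
The upper bound is from \cite{SZ}, and for $m=2$ and $k$ odd it is met by the classical partitions into Baer subgeometries. The lower bound is the main existence theorem of Santonastaso and Sheekey \cite[Theorem 4.11]{SS}. They also reached $2(q-1)$ for $m=4$, $3\mid k$ and $q\equiv1\pmod 6$, and asked for the value of $T_q(k,m)$ \cite[Corollary 4.15, Problem 4.17]{SS}. More recently Giannoni \cite{G1} proved by a probabilistic method that $T_q(k,m)\ge q^{ck-O(1)}$ for fixed $q,m$ and large $k$, with explicit constants $0<c\le 1/2$. In the upper bound the corresponding constant is $m/2$.

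In this paper we show by explicit constructions that the upper bound is essentially the truth. Our main result, Theorem \ref{th:main}, states that for every $q$ and all $k,m\ge2$ with $mk$ even,
\[
T_q(k,m)\ \ge\ \left(1-2q^{-m(k-1)/4}\right)B_q(k,m).
\]
Moreover, $T_q(k,m)=B_q(k,m)$ if $k$ is even, or if $k$ is odd and $k<2p$ for all primes $p$ dividing $m/2$. In particular the problem is solved in all planes: for $m\ge4$ even,
\[
T_q(3,m)=(q-1)q^{m/2}.
\]
For the remaining odd $k$ we do not determine the exact value. We prove, however, that for infinitely many of these parameters our families are the largest possible among those admitting a certain additional field of linearity.

The case of even $k$ is elementary, and is in essence a transposed form of a construction of Mart\'inez-Pe\~nas \cite{MP}. The substance of the paper is the case of odd $k$. There we use spreads of order $Q^{2d+1}$ invariant under $\GL(2,Q)$, whose members are indexed by coprime pairs of skew polynomials of degree at most $d$.

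\subsection{Notation}
We fix a prime power $q$ and integers $k,m\ge2$ with $mk$ even, and we put
\[
K=\F_{q^m},\qquad n=\frac{mk}{2},\qquad \theta=\frac{q^m-1}{q-1}.
\]
The letter $V$ stands for a $k$-dimensional $K$-vector space, and $\mu$ for the M\"obius function. When $k$ is odd we write $m=2\ell$, so that $n=k\ell$.

\subsection{Layout of paper}
Section 2 reduces the problem to finding spreads invariant under $K^*$. The spreads needed for odd $k$ are built in Section 3. In Section 4 we derive the bounds on $T_q(k,m)$ and discuss the gap that remains. Section 5 translates the results into the language of MSRD codes.

\section{Scattered linear sets and invariant spreads}

\subsection{Preliminaries}
An $\fq$-subspace $U$ of $V$ defines the \textbf{linear set} $L_U=\{\langle u\rangle_K : u\in U\setminus\{0\}\}$ of $\PG(V,K)=\PG(k-1,q^m)$, of \textbf{rank} $\dim_{\fq}U$. Both $U$ and $L_U$ are called \textbf{scattered} if $U\cap\lambda U=\{0\}$ for all $\lambda\in K\setminus\fq$. The rank is then at most $n$, and in case of equality they are called \textbf{maximum scattered}. A maximum scattered subspace spans $V$ over $K$, and its linear set has $(q^n-1)/(q-1)$ points. A tuple $(U_1,\ldots,U_t)$ of maximum scattered subspaces whose linear sets are pairwise disjoint is a \textbf{maximum $1$-design}; see \cite[Lemma 4.5]{SS}.

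\begin{proposition}[see {\cite{SZ}, \cite[Proposition 4.12]{SS}}]\label{prop:bound}
We have $T_q(k,m)\le B_q(k,m)$, and
\[
\theta\, B_q(k,m)=\begin{cases}
q^n-1 & \text{if $k$ is even},\\
q^n+1 & \text{if $k$ is odd and $m=2$},\\
q^n-q^{\ell} & \text{if $k$ is odd and $m\ge4$}.
\end{cases}
\]
\end{proposition}

\begin{proof}
The space has $(q^{2n}-1)/(q^m-1)$ points, so $T_q(k,m)\le (q^n+1)/\theta$. In the three cases the displayed number is a multiple of $\theta$, and it falls short of $q^n+1$ by $2$, $0$ and $q^\ell+1$ respectively. Each time the difference is less than $\theta$.
\end{proof}

\subsection{Invariant spreads}
By a \textbf{spread} of a $2n$-dimensional $\fq$-space we mean a set of $q^n+1$ subspaces of dimension $n$ such that every nonzero vector lies in exactly one of them. For an $\fq$-subspace $U$ of $V$, the set
\[
K_U=\{\lambda\in K:\lambda U\subseteq U\}
\]
is a subfield of $K$ containing $\fq$.

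\begin{lemma}\label{lem:orbits}
Let $\cS$ be a spread of $V$ whose members are permuted by $K^*$, and suppose that exactly $M$ members $U$ satisfy $K_U=\fq$. These members form $M/\theta$ orbits under $K^*$, and representatives of the orbits define pairwise disjoint maximum scattered linear sets.
\end{lemma}

\begin{proof}
Let $U,U'\in\cS$ and $\lambda\in K^*$. Since $\lambda U\in\cS$, either $U'=\lambda U$ or $U'\cap\lambda U=\{0\}$. Hence $L_U$ and $L_{U'}$ are disjoint unless $U$ and $U'$ lie in the same orbit. Taking $U'=U$, we see that $U$ is scattered if $K_U=\fq$. In that case its stabiliser is $\fq^*$ and its orbit has length $\theta$.
\end{proof}

\section{Spreads from pairs of skew polynomials}\label{sec:spreads}

In this section $F=\F_Q$ with $Q=q^s$, and $\sigma$ is the automorphism $c\mapsto c^q$ of $F$.

\subsection{Skew polynomials and semilinear maps}
For an automorphism $\rho$ of $F$, the skew polynomial ring $R=F[x;\rho]$ consists of the polynomials $\sum_i c_ix^i$ over $F$, multiplied according to $xc=\rho(c)x$. Degrees add under multiplication, so $R$ is a domain with unit group $F^*$. Division with remainder is possible on either side, and so every right ideal is principal; see \cite{Ore}.

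\begin{definition}
The \textbf{degree} of a nonzero row $P=(a,b)\in R^2$ is $\max\{\deg a,\deg b\}$. We call $P$ \textbf{primitive} if $aR+bR=R$. The \textbf{class} of a primitive pair $P$ is $\{cP:c\in F^*\}$.
\end{definition}

\begin{lemma}\label{lem:count}
For every $\rho$ and every $d\ge0$, there are exactly $Q^{2d+1}+1$ classes of primitive pairs of degree at most $d$.
\end{lemma}

\begin{proof}
Fix a representative of each class, and let $c_j$ be the number of classes of degree $j$. Let $(a,b)\ne(0,0)$ and write $aR+bR=gR$. Then $(a,b)=gP$ for some pair $P$, and cancelling $g$ shows that $P$ is primitive. If also $(a,b)=g'P'$ with $P'$ primitive, then $g'R=gR$, so $g'=gc$ and $P=cP'$ for some $c\in F^*$. Hence every nonzero pair is uniquely of the form $gP$, with $g\ne0$ and $P$ one of the representatives. Since $\deg(gP)=\deg g+\deg P$, counting the nonzero pairs of degree at most $d$, and those of degree less than $d$, gives
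\[
Q^{2d+2}-1=\sum_{j=0}^dc_j\,(Q^{d-j+1}-1),\qquad
Q^{2d}-1=\sum_{j=0}^dc_j\,(Q^{d-j}-1).
\]
Subtracting $Q$ times the second identity from the first, we obtain
\[
(Q-1)(Q^{2d+1}+1)=(Q-1)\sum_{j=0}^dc_j. \qedhere
\]
\end{proof}

An additive map $\tau$ of an $F$-space $W$ to itself is \textbf{$\sigma$-semilinear} if $\tau(cw)=\sigma(c)\tau(w)$ for all $c\in F$ and $w\in W$. It is \textbf{irreducible} if its only invariant $F$-subspaces are $\{0\}$ and $W$. Such maps are known to exist in every dimension; we include the short proof.

\begin{lemma}[see e.g.\ {\cite[Lemma 2.2]{G2}}]\label{lem:tau}
Let $r\ge2$ and $E=\F_{q^r}$. The $r$-dimensional $F$-space $W=F\otimes_{\fq}E$ admits an irreducible $\sigma$-semilinear map $\tau$ which is $E$-linear.
\end{lemma}

\begin{proof}
Write $E=\fq(\alpha)$ and let $\phi=\sigma\otimes1$. The $E$-algebra $W$ is a product of finite fields, and the fixed ring of its automorphism $\phi$ is $E$. The norm $\nu\mapsto\nu\phi(\nu)\cdots\phi^{s-1}(\nu)$ of $W$ over $E$ is the product of the norms of these fields, so some unit $\nu$ has norm $\alpha$. Put $\tau(w)=\nu\phi(w)$. This map is $\sigma$-semilinear and $E$-linear, and $\tau^s$ is multiplication by $\alpha$. A $\tau$-invariant $F$-subspace is therefore an ideal of $W$, and so it is also $\phi$-invariant. The unique idempotent generating it is then fixed by $\phi$. It thus lies in $E$, and equals $0$ or $1$.
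\end{proof}

From now on $R=F[x;\sigma]$, and $W$ and $\tau$ are as in Lemma \ref{lem:tau}. We make $W$ into a left $R$-module by setting $(\sum_i c_ix^i)w=\sum_i c_i\tau^i(w)$. Every element of $R$ acts $\fq$-linearly.

\begin{lemma}\label{lem:injective}
Every nonzero $g\in R$ of degree less than $r$ acts injectively on $W$.
\end{lemma}

\begin{proof}
Suppose that $gw=0$ with $w\ne0$, and let $j=\deg g$. Then $j\ge1$, and $\tau^j(w)$ lies in the $F$-span of $w,\tau(w),\ldots,\tau^{j-1}(w)$. This span is a nonzero $\tau$-invariant subspace of dimension at most $j<r$, a contradiction.
\end{proof}

\subsection{The construction}
Assume that $r=2d+1\ge3$. We regard the elements of $W^2$ as columns, so that the matrix ring $F^{2\times2}$ acts on $W^2$ from the left. For a primitive pair $P=(a,b)$ define
\[
U_P=\left\{(u,v)^{\top}\in W^2: au+bv=0\right\}.
\]
This $\fq$-subspace depends only on the class of $P$. Let
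\[
\cS_d=\{U_P: P\text{ primitive},\ \deg P\le d\}.
\]

\begin{theorem}\label{th:spread}
The set $\cS_d$ is a spread of $W^2$, and distinct classes of degree at most $d$ define distinct members. The group $\GL(2,Q)$ permutes the members of $\cS_d$.
\end{theorem}

\begin{proof}
Let $P=(a,b)$ be primitive, say $af+bg=1$. The map $(u,v)^\top\mapsto au+bv$ sends $(fw,gw)^\top$ to $w$, so it is onto $W$. Hence $|U_P|=Q^r$.

Next we show that the members of $\cS_d$ cover $W^2$. Fix $u,v\in W$. The pairs of degree at most $d$, together with the zero pair, form a left $F$-space of dimension $2d+2$. The map $(a,b)\mapsto au+bv$ from this space to $W$ is $F$-linear, and $\dim_FW=2d+1$. So some nonzero pair $(a,b)$ lies in its kernel. Write $(a,b)=gP$ with $P=(a',b')$ primitive. Then $\deg P\le d$, $\deg g\le d<r$ and $g(a'u+b'v)=0$. By Lemma \ref{lem:injective} we get $(u,v)^\top\in U_P$.

By Lemma \ref{lem:count} there are $Q^r+1$ classes, and each of them covers $Q^r-1$ nonzero vectors. As $W^2$ has exactly $(Q^r+1)(Q^r-1)$ nonzero vectors, none of them is covered twice. This proves the first assertion.

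Finally, for $A\in\GL(2,Q)$ we have $AU_P=U_{PA^{-1}}$, and $PA^{-1}$ is a primitive pair of the same degree as $P$.
\end{proof}

We now count the members which are linear over a given subfield of $F$.

\begin{proposition}\label{prop:fixed}
Let $e$ divide $s$. Exactly $Q^{2\lfloor d/e\rfloor+1}+1$ members of $\cS_d$ are closed under multiplication by the subfield $\F_{q^e}$ of $F$.
\end{proposition}

\begin{proof}
Write $\F_{q^e}=\fq(\lambda)$ with $\lambda\ne0$, and let $P=\sum_{i=0}^dP_ix^i$ be primitive, where $P_i\in F^2$. Then $P_0\ne0$, since otherwise both entries of $P$ would lie in $xR$. We have $\lambda^{-1}U_P=U_{P\lambda}$. By Theorem \ref{th:spread}, $U_P$ is closed under $\F_{q^e}$ if and only if
\[
P\lambda=\sum_{i=0}^d\lambda^{q^i}P_ix^i=cP\qquad\text{for some }c\in F^*.
\]
The constant term forces $c=\lambda$. So the condition says that $P_i=0$ whenever $e\nmid i$. In other words, the entries of $P$ lie in the subring $R_e=F[y;\sigma^e]$, where $y=x^e$.

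A pair $(a,b)\in R_e^2$ is primitive over $R$ if and only if it is primitive over $R_e$. Indeed, an identity $af+bg=1$ in $R$ remains true when the terms with exponent not divisible by $e$ are deleted from $f$ and $g$. Thus the members in question correspond to the classes of primitive pairs over $R_e$ of degree at most $\lfloor d/e\rfloor$ in $y$. Lemma \ref{lem:count} with $\rho=\sigma^e$ gives their number.
\end{proof}

\begin{remark}
For $d=1$ the spread $\cS_d$ belongs to the known family of translation planes of order $Q^3$ admitting $\mathrm{SL}(2,Q)$, often called generalised Desarguesian planes; see \cite{Kantor,BO}. We are not aware of an earlier appearance of $\cS_d$ for $d\ge2$ and $\sigma\ne1$. Lemma \ref{lem:injective} is the fact underlying cyclic semifields, see \cite{LS}. The covering step in Theorem \ref{th:spread} is a skew version of the classical argument behind Thue's lemma and Pad\'e approximation.
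\end{remark}

\section{Large families of disjoint maximum scattered linear sets}

\subsection{Even dimension}
Here it suffices to take the subspaces of pseudoregulus type over $\F_{q^n}$, in place of the direct sums used in \cite[Proposition 4.6]{SS}.

\begin{proposition}\label{prop:even}
If $k$ is even, then $\PG(k-1,q^m)$ contains $(q^n-1)/\theta$ pairwise disjoint maximum scattered $\fq$-linear sets.
\end{proposition}

\begin{proof}
Since $m\mid n$, we may take $V=\F_{q^n}^2$. The two coordinate axes and the subspaces
\[
U_\gamma=\{(y,\gamma y^q):y\in\F_{q^n}\},\qquad\gamma\in\F_{q^n}^*,
\]
form a spread. An element $\lambda\in K^*$ fixes the axes and maps $U_\gamma$ to $U_{\gamma\lambda^{1-q}}$. So $K_{U_\gamma}=\fq$ for all $\gamma$, and Lemma \ref{lem:orbits} applies with $M=q^n-1$.
\end{proof}

\subsection{Odd dimension}
When $k$ is odd, $K$ is not a subfield of $\F_{q^n}$. We let it act through $2\times2$ matrices instead.

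\begin{theorem}\label{th:odd}
Let $k$ be odd and $m=2\ell$. Let $r=2d+1\ge3$ be a divisor of $k$, and put $Q=q^{n/r}$. Then $\PG(k-1,q^m)$ contains
\[
\frac{q-1}{q^m-1}\sum_{e\mid\ell}\mu(e)\left(Q^{2\lfloor d/e\rfloor+1}+1\right)
\]
pairwise disjoint maximum scattered $\fq$-linear sets.
\end{theorem}

\begin{proof}
We use Section \ref{sec:spreads} with $s=n/r$, which is a multiple of $\ell$. Then $K\subseteq\F_{Q^2}$. The choice of an $F$-basis of $\F_{Q^2}$ embeds this field in $F^{2\times2}$, with $F$ mapping to the scalar matrices. In this way $V=W^2$ becomes a $K$-space, and its dimension is $k$ because $|V|=Q^{2r}=q^{mk}$. By Theorem \ref{th:spread}, $\cS_d$ is a spread of $V$ whose members are permuted by $K^*$.

Let $U\in\cS_d$ and $K_U=\F_{q^j}$. Then $j\mid m$, and $j\mid n$ because $U$ is a $K_U$-space. So $j$ divides $\gcd(2\ell,k\ell)=\ell$. For $j\mid\ell$, let $M_j$ be the number of members with $K_U=\F_{q^j}$. If $e\mid\ell$, the subfield of order $q^e$ of $K$ lies in $F$, and Proposition \ref{prop:fixed} gives
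\[
\sum_{j\,:\,e\mid j\mid\ell}M_j=Q^{2\lfloor d/e\rfloor+1}+1.
\]
Multiplying by $\mu(e)$ and summing over $e\mid\ell$, we get
\[
M_1=\sum_{e\mid\ell}\mu(e)\left(Q^{2\lfloor d/e\rfloor+1}+1\right).
\]
The assertion now follows from Lemma \ref{lem:orbits}.
\end{proof}

In the plane the family has a simple description.

\begin{corollary}\label{cor:plane}
Let $m=2\ell\ge4$, $F=\F_{q^\ell}$ and $\omega\in K\setminus F$. Let $\tau$ be the map of Lemma \ref{lem:tau} for $r=3$, and identify $W$ with $F^3\subseteq K^3$. Let $\gamma_1,\ldots,\gamma_{q-1}\in F^*$ have distinct norms over $\fq$. Then the $(q-1)q^\ell$ subspaces
\[
U_{i,c}=\{(\omega+c)w+\gamma_i\tau(w):w\in F^3\},\qquad 1\le i\le q-1,\quad c\in F,
\]
define maximum scattered linear sets which partition $\PG(2,q^m)\setminus\PG(2,q^\ell)$.
\end{corollary}

\begin{proof}
In the proof of Theorem \ref{th:odd} take $k=r=3$ and the basis $1,\omega$. Then $Q=q^\ell$, and $(u,v)^\top\mapsto u+\omega v$ identifies $V$ with $K^3$. The $Q+1$ members of $\cS_1$ of degree $0$ are the $K^*$-multiples of $F^3$, so they define $\PG(2,q^\ell)$. Since $M_1=Q^3-Q$, all other members are scattered, and they form $(Q^3-Q)/\theta=(q-1)Q$ orbits.

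The elements $x,-1$ form a right $F$-basis of the polynomials of degree at most $1$. So a primitive pair of degree $1$ equals $(x,-1)A$ for some $A\in F^{2\times2}$, and $A$ is invertible, as otherwise the two entries would have a common left factor of degree $1$. The corresponding member is therefore $\{\alpha w+\beta\tau(w):w\in F^3\}$ for some $F$-basis $\alpha,\beta$ of $K$. After multiplying by an element of $K^*$, we may assume that $\alpha=\omega+c$ with $c\in F$, and that $\beta\in F^*$. Replacing $w$ by $\lambda w$ with $\lambda\in F^*$ and dividing by $\lambda$ changes $\beta$ into $\beta\lambda^{q-1}$, so we may also assume that $\beta=\gamma_i$ for some $i$. Thus each of the $(q-1)Q$ orbits contains some $U_{i,c}$, and so the $U_{i,c}$ are a system of representatives.
\end{proof}

\begin{remark}
Subspaces of the shape $\{\omega w+\tau(w)\}$ go back to \cite{BGMP,CMPZ}, and sums of iterates of an irreducible semilinear map are used in \cite{G2} to construct individual maximum $h$-scattered subspaces. The $q-1$ subspaces $U_{i,0}$ are of the type found in \cite[Theorem 4.10]{SS}. In $\PG(2,q^4)$ with $q=2,3,4,5$, the computer searches of \cite{SS} produced $2,6,9,12$ disjoint maximum scattered linear sets. By Corollary \ref{cor:plane} and Proposition \ref{prop:bound}, the true maxima are $4,18,48,100$.
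\end{remark}

\subsection{The number of members of a maximum $1$-design}
Combining the two constructions, we obtain our main result.

\begin{theorem}\label{th:main}
Let $q$ be a prime power and let $k,m\ge2$ with $mk$ even.
\begin{enumerate}[(i)]
\item If $k$ is even, or if $k$ is odd and $k<2p$ for every prime $p$ dividing $m/2$, then
\[
T_q(k,m)=B_q(k,m)=\left\lfloor (q-1)\frac{q^{mk/2}+1}{q^m-1}\right\rfloor.
\]
\item In all cases,
\[
\left(1-2q^{-m(k-1)/4}\right)B_q(k,m)\le T_q(k,m)\le B_q(k,m).
\]
\end{enumerate}
In particular, the ratio $T_q(k,m)/B_q(k,m)$ is always at least $7/8$, and it tends to $1$ as $q^{mk}\to\infty$.
\end{theorem}

\begin{proof}
The upper bound is Proposition \ref{prop:bound}, and for even $k$ it is met by Proposition \ref{prop:even}. Let $k=2d+1$ and apply Theorem \ref{th:odd} with $r=k$, so that $Q=q^\ell$. If $\ell=1$, then $M_1=q^n+1=\theta B_q(k,m)$ and we are done.

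Suppose that $\ell>1$, so that $\theta B_q(k,m)=Q^k-Q$. The $Q+1$ members of $\cS_d$ of degree $0$ are $F$-subspaces. Among the other $Q^k-Q$ members, each one with $K_U\ne\fq$ is closed under $\F_{q^p}$ for some prime $p\mid\ell$. By Proposition \ref{prop:fixed},
\begin{equation}\label{eq:loss}
\theta\left(B_q(k,m)-T_q(k,m)\right)\le Q^k-Q-M_1\le\sum_{p\mid\ell}\left(Q^{2\lfloor d/p\rfloor+1}-Q\right),
\end{equation}
where $p$ runs over primes. The terms with $p>d$, that is, with $k<2p$, vanish. This proves (i).

The term with $p=2$, if present, is at most $Q^{d+1}-Q$. If $3\le p\le d$, then $2\lfloor d/p\rfloor+1\le3\lfloor d/p\rfloor\le d$, so the term is at most $Q^d-1$. There are fewer than $Q$ such primes, since $\ell<Q$. The sum in \eqref{eq:loss} is therefore at most $2(Q^{d+1}-Q)$. As $Q^k-Q=(Q^{d+1}-Q)(Q^d+1)$, we obtain
\[
1-\frac{T_q(k,m)}{B_q(k,m)}\le\frac{2}{Q^d+1}<2q^{-m(k-1)/4},
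\]
which is (ii). Finally, outside case (i) we have $k\ge5$ and $m\ge4$, so $q^{m(k-1)/4}\ge16$.
\end{proof}

\begin{remark}
For composite $k$, a proper divisor $r$ can give a smaller error. For instance, if $k$ is an odd multiple of $3$ and $m\ge4$, then Theorem \ref{th:odd} with $r=3$ yields $T_q(k,m)\ge(q^n-q^{n/3})/\theta$.
\end{remark}

\subsection{Designs with an additional field of linearity}
We say that a maximum $1$-design $(U_1,\ldots,U_t)$ \textbf{admits} $\F_{q^p}$ if there is a $K$-linear map $J$ of $V$ such that $\fq[J]$ is a field of order $q^p$ and $JU_i\subseteq U_i$ for all $i$. The designs of Theorem \ref{th:odd} admit $\F_{q^p}$ for every $p\mid r$, because the action of $E=\F_{q^r}$ on $W$ commutes with $F$ and $\tau$. We show that for such designs a loss against $B_q(k,m)$ can be unavoidable.

A \textbf{net} of order $N$ and deficiency $\delta$ consists of $N^2$ points and $N+1-\delta$ partitions of the points into lines of size $N$, such that lines from different partitions meet in exactly one point.

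\begin{theorem}[see \cite{Bruck}]\label{th:bruck}
A net of order $N$ and deficiency $\delta=z+1\ge1$ extends in exactly one way to an affine plane of order $N$, provided that $N>\frac12z^4+z^3+z^2+\frac32z$.
\end{theorem}

\begin{theorem}\label{th:limit}
Let $k$ be odd and let $p\ge5$ be a prime dividing $m$. If a maximum $1$-design $(U_1,\ldots,U_t)$ in $V$ admits $\F_{q^p}$, then
\[
t\le(q-1)\frac{q^n-q^{n/p}}{q^m-1}.
\]
If $p\mid k$ and $m/2$ is a power of $p$, then the design of Theorem \ref{th:odd} with $r=k$ attains this bound.
\end{theorem}

\begin{proof}
The set $\cS=\{\lambda U_i:\lambda\in K^*,\ 1\le i\le t\}$ consists of $t\theta\ge3$ subspaces of dimension $n$, any two of which meet trivially. Their cosets form a net on $V$ of order $N=q^n$ and deficiency $\delta=q^n+1-t\theta$. We have to show that $\delta-1\ge q^{n/p}$.

The minimal polynomial of $J$ over $\fq$ has $p$ distinct roots in $K\setminus\fq$. So $J$ has an eigenspace $Y$ with $|Y|\ge q^{2n/p}$ and eigenvalue $\alpha\in K\setminus\fq$. If $U\in\cS$ and $y\in Y\cap U$, then $\alpha y=Jy\in U$, and so $y=0$ because $U$ is scattered. Hence no nonzero vector of $Y$ is covered by $\cS$. In particular $\delta\ge1$.

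Suppose that $z=\delta-1<q^{n/p}$, so that $z^5<N$. The polynomial in Theorem \ref{th:bruck} is less than $z^5$ if $z\ge2$, and at most $4<N$ if $z\le1$. So the net extends uniquely to an affine plane. By uniqueness, the translations of $V$ and the elements of $K^*$ are collineations of this plane.

Let $U\in\cS$ and $0\ne u\in U$. Translation by $u$ fixes every line parallel to $U$, so it is a central collineation of the projective closure. It fixes no affine point, so its axis is the line at infinity. Such vectors $u$ generate $V$, and hence every translation preserves every parallel class. If $X$ is a line through $0$ and $v\in X$, then $X+v$ is parallel to $X$ and contains $v$, so $X+v=X$. Thus the lines through $0$ are subgroups of $V$ of order $q^n$.

Let $X_1,\ldots,X_\delta$ be the lines through $0$ that are not in $\cS$. They cover $Y$ and are permuted by $K^*$. No $X_j$ is a $K$-subspace, since $m\nmid n$. So for each $j$ there is $\lambda\in K^*$ with $X_j\cap\lambda X_j=\{0\}$. The subgroups $Y\cap X_j$ and $\lambda(Y\cap X_j)$ of $Y$ then meet trivially, which gives $|Y\cap X_j|\le|Y|^{1/2}$. It follows that $|Y|-1\le\delta(|Y|^{1/2}-1)$. Therefore $\delta-1\ge|Y|^{1/2}\ge q^{n/p}$, a contradiction.

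For the last assertion, note that if $p$ divides $k=2d+1$, then $2\lfloor d/p\rfloor+1=k/p$. When $\ell$ is a power of $p$, the sum in Theorem \ref{th:odd} therefore equals $q^n-q^{n/p}$.
\end{proof}

For $k>p$ the bound of Theorem \ref{th:limit} is strictly smaller than $B_q(k,m)$. We do not know whether a similar restriction holds for arbitrary designs.

\begin{open}
Let $k$ be odd and suppose that $k>2p$ for some prime $p$ dividing $m/2$. Can $T_q(k,m)$ equal $B_q(k,m)$? In the smallest case our results give $64\le T_2(5,4)\le68$.
\end{open}

\section{Existence of long MSRD codes}

The \textbf{sum-rank weight} of $(y_1,\ldots,y_t)\in(K^n)^t$ is the sum over $i$ of the dimension of the $\fq$-span of the entries of $y_i$. Since $n\ge m$, a code $\cC\subseteq(K^n)^t$ of minimum sum-rank distance $D$ satisfies $|\cC|\le q^{n(tm-D+1)}$, and it is an \textbf{MSRD code} if equality holds. If $\cC$ is a $K$-linear MSRD code with $D\ge2$, then its dual is an MSRD code of minimum distance $tm-D+2$. For both facts see \cite{BGR} and \cite[Theorems 2.1 and 2.2]{SS}.

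The next statement makes the case $h=1$ of the correspondence in \cite[Theorem 3.16]{SS} explicit, and compares it with the sphere-packing bound.

\begin{proposition}\label{prop:codes}
Let $tm\ge3$. If $t\le T_q(k,m)$, then $(K^n)^t$ contains $K$-linear MSRD codes of minimum distances $3$ and $tm-1$. Conversely, if $(K^n)^t$ contains an MSRD code of minimum distance $3$, linear or not, then $t\le B_q(k,m)$.
\end{proposition}

\begin{proof}
Let $(U_1,\ldots,U_t)$ be a maximum $1$-design in $K^k$. Let $H=(H_1\mid\cdots\mid H_t)$, where the columns of $H_i$ form an $\fq$-basis of $U_i$. As $H$ has rank $k$, its kernel $\cC$ has $q^{m(tn-k)}=q^{n(tm-2)}$ elements. A codeword of weight $1$ would give an $\fq$-dependence among the columns of some $H_i$. A codeword of weight $2$ would give a relation $\lambda u+\lambda'u'=0$ with $\lambda,\lambda'\in K^*$, where $u,u'$ are either $\fq$-independent vectors of one $U_i$, or nonzero vectors of two different members of the design. None of this is possible. So $\cC$ is an MSRD code of minimum distance $3$, and its dual is an MSRD code of minimum distance $tm-1$.

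Conversely, a ball of radius $1$ has $1+t\theta(q^n-1)$ elements. If $q^{n(tm-2)}$ such balls are pairwise disjoint, then $1+t\theta(q^n-1)\le q^{2n}$, that is, $t\le(q^n+1)/\theta$.
\end{proof}

Together with Theorem \ref{th:main}, this gives the following.

\begin{corollary}
For all $q$ and all $k,m\ge2$ with $mk$ even, there exist $\F_{q^m}$-linear MSRD codes of minimum distances $3$ and $tm-1$, with $t$ blocks of length $mk/2$, whenever
\[
2\le t\le\left(1-2q^{-m(k-1)/4}\right)B_q(k,m).
\]
Under the hypotheses of Theorem \ref{th:main}(i) they exist for all $2\le t\le B_q(k,m)$, and no MSRD code of minimum distance $3$ with this block size has more than $B_q(k,m)$ blocks.
\end{corollary}

\begin{remark}
Viewed as matrix codes, these codes have blocks of size $n\times m$. For $m\mid n$, that is, for even $k$, MSRD codes of minimum distance $3$ with the same optimal number of blocks were obtained by Mart\'inez-Pe\~nas \cite{MP} from extended Moore matrices and Hamming codes, as codes linear over $\F_{q^n}$. The codes coming from Theorem \ref{th:odd} cover the case $n\equiv m/2\pmod m$.
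\end{remark}

\begin{thebibliography}{99}

\bibitem{BGMP} D. Bartoli, M. Giulietti, G. Marino and O. Polverino. Maximum scattered linear sets and complete caps in Galois spaces. \emph{Combinatorica}, 38:255--278, 2018.

\bibitem{BO} C. Bartolone and T. G. Ostrom. Translation planes of order $q^3$ which admit $\mathrm{SL}(2,q)$. \emph{J. Algebra}, 99:50--57, 1986.

\bibitem{BL} A. Blokhuis and M. Lavrauw. Scattered spaces with respect to a spread in $\PG(n,q)$. \emph{Geom. Dedicata}, 81:231--243, 2000.

\bibitem{Bruck} R. H. Bruck. Finite nets. II. Uniqueness and imbedding. \emph{Pacific J. Math.}, 13:421--457, 1963.

\bibitem{BGR} E. Byrne, H. Gluesing-Luerssen and A. Ravagnani. Fundamental properties of sum-rank-metric codes. \emph{IEEE Trans. Inform. Theory}, 67:6456--6475, 2021.

\bibitem{CMPZ} B. Csajb\'ok, G. Marino, O. Polverino and F. Zullo. Maximum scattered linear sets and MRD-codes. \emph{J. Algebraic Combin.}, 46:517--531, 2017.

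\bibitem{G1} A. Giannoni. Evasive subspaces, minimal rank-metric codes and subspace designs via auxiliary fields. arXiv:2611.08627.

\bibitem{G2} A. Giannoni. New scattered pentanomials, quadrinomials, trinomials and maximum $h$-scattered subspaces. arXiv:2612.41396.

\bibitem{Kantor} W. M. Kantor. Translation planes of order $q^6$ admitting $\mathrm{SL}(2,q^2)$. \emph{J. Combin. Theory Ser. A}, 32:299--302, 1982.

\bibitem{LS} M. Lavrauw and J. Sheekey. Semifields from skew polynomial rings. \emph{Adv. Geom.}, 13:583--604, 2013.

\bibitem{MP} U. Mart\'inez-Pe\~nas. A general family of MSRD codes and PMDS codes with smaller field sizes from extended Moore matrices. \emph{SIAM J. Discrete Math.}, 36, 2022. arXiv:2011.14109.

\bibitem{Ore} O. Ore. Theory of non-commutative polynomials. \emph{Ann. of Math.}, 34:480--508, 1933.

\bibitem{SS} P. Santonastaso and J. Sheekey. On MSRD codes, $h$-designs and disjoint maximum scattered linear sets. arXiv:2308.00378.

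\bibitem{SZ} P. Santonastaso and F. Zullo. On subspace designs. \emph{EMS Surv. Math. Sci.}, 11, 2024.

\end{thebibliography}

\end{document}
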